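\documentclass[a4paper,12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\O{\mathcal O}
\def\J{\mathcal J}
\def\m{\mathbf m}
\def\e{\mathbf e}
\def\one{\mathbf 1}
\def\geq{\geqslant}
\def\leq{\leqslant}
\def\supp{\operatorname{supp}}
\def\ini{\operatorname{in}}
\def\ord{\operatorname{ord}}
\def\lct{\operatorname{lct}}
\def\DP{\operatorname{DP}}
\def\Spec{\operatorname{Spec}}

\subjclass[2020]{Primary 14B05; Secondary 13H15, 14F18, 32S05}

\begin{document}
\title{Log canonical threshold and nearly diagonal ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ be an ideal of $\O_n$ of finite colength and let $\DP(I)$ be the lower bound of Demailly and Pham for $\lct(I)$. We prove that, in suitable coordinates, the term ideal $I^0$ satisfies
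$$
\lct(I^0)-\lct(I)\leq \tfrac{2(n-2)}{n}\big(n-\lct(I^0)\big)\big(\lct(I)-\DP(I)\big).
$$
The constant is optimal in every dimension. This extends the known characterizations of diagonal ideals to an estimate that holds for every $I$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper $n\geq 2$, $\O_n$ is the local ring of holomorphic germs at $0\in\C^n$ and $\m$ is its maximal ideal. For a proper ideal $I$ of finite colength, we write $\lct(I)$ for the log canonical threshold of $I$. We write $e_j(I)$ for the mixed multiplicity of $j$ copies of $I$ and $n-j$ copies of $\m$. This is the Samuel multiplicity of the restriction of $I$ to a generic linear subspace of dimension $j$ (see \cite[\S 17.4]{HS}), so $e_0(I)=1$ and $e_n(I)=e(I)$. The inequality of Demailly and Pham \cite{DP} states that
$$
\DP(I):=\sum_{j=1}^n\frac{e_{j-1}(I)}{e_j(I)}\leq \lct(I).
$$
We call $\delta(I)=\lct(I)-\DP(I)$ the {\it deficit} of $I$.

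By a {\it coordinate system} we mean a generating system $x_1,\dots,x_n$ of $\m$. It determines the Newton polyhedron $\Gamma_+(I)$, which is the convex hull of the supports of the elements of $I$, and the {\it term ideal} $I^0=\langle x^\alpha:\alpha\in\Gamma_+(I)\rangle$. The ideal $I$ is {\it diagonal} in these coordinates if $\overline I=\overline{\langle x_1^{a_1},\dots,x_n^{a_n}\rangle}$ for some positive integers $a_i$, where the bar denotes integral closure. In the chain
\begin{equation}\label{chain}
\DP(I)\leq\lct(I)\leq\lct(I^0)
\end{equation}
only the last term depends on the coordinates.

Bivi\`a-Ausina \cite[Theorem 13]{Bi1} proved that $I$ is diagonal exactly when both inequalities in (\ref{chain}) are equalities (see also \cite{Ra} for the monomial case). He later conjectured \cite[Remark 3.7]{Bi2} that $\delta(I)=0$ already forces $I$ to be diagonal in some coordinate system. Baily \cite{Ba1} settled the homogeneous case. The conjecture has recently been proved by Pham \cite[Corollary 1.2]{Ph} and by Baily \cite[Corollary A]{Ba2}, who also treat the equality case for plurisubharmonic functions and for valuations, respectively. Thus, if the first gap in (\ref{chain}) is zero, a change of coordinates makes the second one zero.

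Here we show that the first gap always controls the second. By Theorem \ref{main}, every proper ideal of finite colength admits a coordinate system in which
\begin{equation}\label{mainineq}
\lct(I^0)-\lct(I)\leq \frac{2(n-2)}{n}\,\big(n-\lct(I^0)\big)\,\delta(I).
\end{equation}
In each dimension there are infinitely many ideals of positive deficit for which (\ref{mainineq}) is an equality in all coordinate systems (Example \ref{quadric}). The right hand side of (\ref{mainineq}) is at most $2(n-2)\delta(I)$. For homogeneous ideals we obtain the bound $(n-2)\delta(I)$, which is also attained. We do not know whether this last bound holds for all ideals (see Remark \ref{open}).

The case $\delta(I)=0$ of (\ref{mainineq}) is the conjecture mentioned above, and our proof does not use \cite{Ba2} or \cite{Ph}. The case $n=2$ says that the threshold can be read from a suitable Newton polygon, a fact that goes back to Varchenko's adapted coordinates (see \cite{Va}, \cite{CV}, \cite{Co}). We know of no earlier estimate of this kind for $n\geq 3$ and $\delta(I)>0$. As applications, we show that an ideal of small deficit is close in multiplicity to a diagonal one, and that $\overline I$ is a monomial ideal in some coordinate system as soon as
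$$
\delta(I)\leq\frac{e_{n-1}(I)}{(2n-3)\,e(I)^2}
$$
(Corollary \ref{gap}). We also extend (\ref{mainineq}) to ideals of any height (Corollary \ref{anyheight}).

In Section \ref{jets} we bound $\DP(I)$ by the average $I$-adic order of a basis of jets. In Section \ref{adapted} we pass, as in \cite{Ba2}, to a valuation computing $\lct(I)$, and we compare it with a monomial valuation. Multiplier ideals give this comparison for the terms of lowest degree of a function. To reach the other terms we move the base point along an arc, chosen so that the worst term produces a quadratic term at the new base point. The main theorem is deduced in Section \ref{final}.

\section{Bases of jets and mixed multiplicities}\label{jets}

For $\alpha\in\R^n_{\geq0}$ we put $|\alpha|=\alpha_1+\cdots+\alpha_n$. We denote by $\e_1,\dots,\e_n$ the canonical basis of $\R^n$ and we set $\one=(1,\dots,1)$. Inequalities between vectors are meant componentwise. For $k\geq 0$, let
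$$
\Delta_k=\{\beta\in\Z^n_{\geq0}:|\beta|\leq k\},\qquad m_k=\binom{k+n}{n+1},
$$
so that $\sum_{\beta\in\Delta_k}\beta=m_k\one$.

Let $I$ be a proper ideal of $\O_n$ of finite colength. For $f\neq0$, let $\ord_I(f)$ be the largest $r\geq1$ with $f\in I^r$, or $0$ if $f\notin I$. We set $b_j=e_{j-1}(I)/e_j(I)$ for $j=1,\dots,n$, and $b_{n+1}=0$. By \cite[Theorem 17.7.2]{HS},
\begin{equation}\label{logconvex}
b_1\geq b_2\geq\cdots\geq b_n>0.
\end{equation}

The next proof starts from the lexicographic initial ideals used in \cite[\S2]{Bi1}. Its conclusion does not refer to any coordinates, which will allow us to choose them freely later.

\begin{prop}\label{basis}
For every $C<\DP(I)$ there exist $k\geq1$ and germs $f_\beta$, $\beta\in\Delta_k$, whose classes form a basis of $\O_n/\m^{k+1}$ and such that
$$
\sum_{\beta\in\Delta_k}\ord_I(f_\beta)>C\,m_k.
$$
\end{prop}

\begin{proof}
Let us take generic linear coordinates $z_1,\dots,z_n$, so that the restriction $I_j\subseteq\O_j$ of $I$ to $\{z_{j+1}=\cdots=z_n=0\}$ has multiplicity $e_j(I)$ for all $j$. For $f\neq0$, let $\nu(f)$ be the exponent $\beta\in\supp(f)$ found by minimizing first $\beta_n$, then $\beta_{n-1}$, and so on. We define
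$$
r(\beta)=\max\{\ord_I(f):\nu(f)=\beta\},\qquad \beta\in\Z^n_{\geq0},
$$
and we choose $f_\beta$ attaining this maximum. We have $0\leq r(\beta)\leq|\beta|$, since $I\subseteq\m$, and $r(\beta+\beta')\geq r(\beta)+r(\beta')$. A nontrivial linear combination $f$ of the $f_\beta$, $\beta\in\Delta_k$, has $\nu(f)\in\Delta_k$. Hence these germs give a basis of $\O_n/\m^{k+1}$, for each $k$.

Let us identify $\Z^j_{\geq0}$ with $\Z^j_{\geq0}\times\{0\}$. The exponent $\nu(f)$ lies in this set exactly when $f$ has nonzero image in $\O_j$, and in that case it can be computed from this image. Therefore, for every integer $s\geq1$,
$$
\#\{\beta\in\Z^j_{\geq0}:r(\beta)<s\}=\dim_\C\O_j/I_j^s=\frac{e_j(I)}{j!}s^j+O(s^{j-1}).
$$
Summation by parts gives
\begin{equation}\label{laplace}
\lim_{\rho\to+\infty}\rho^{-j}\sum_{\beta\in\Z^j_{\geq0}}\exp(-r(\beta)/\rho)=e_j(I)=\frac1{b_1\cdots b_j}.
\end{equation}

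For $\xi\in\R^n_{\geq0}$ we put $G(\xi)=r(\lfloor\xi_1\rfloor,\dots,\lfloor\xi_n\rfloor)$. Since $r$ is nonnegative and superadditive, so is $G$. Let $\mu$ be the probability measure $\exp(-|\xi|)\,d\xi$ on $\R^n_{\geq0}$ and let $\pi_j(\xi)=(\xi_1/b_1,\dots,\xi_j/b_j,0,\dots,0)$. By Jensen's inequality,
\begin{align*}
\exp\Big(j-\frac1\rho\int G(\rho\pi_j(\xi))\,d\mu\Big)
&\leq\int\exp\Big(\xi_1+\cdots+\xi_j-\frac1\rho G(\rho\pi_j(\xi))\Big)d\mu\\
&=\frac{b_1\cdots b_j}{\rho^j}\sum_{\beta\in\Z^j_{\geq0}}\exp(-r(\beta)/\rho).
\end{align*}
By (\ref{laplace}) the last expression tends to $1$. Hence
$$
\liminf_{\rho\to+\infty}\frac1\rho\int G(\rho\pi_j(\xi))\,d\mu\geq j.
$$
Now $\xi=\sum_j(b_j-b_{j+1})\pi_j(\xi)$, and the coefficients are nonnegative by (\ref{logconvex}). The superadditivity of $G$ yields
\begin{equation}\label{lower}
\liminf_{\rho\to+\infty}\frac1\rho\int G(\rho\xi)\,d\mu\geq\sum_{j=1}^nj(b_j-b_{j+1})=\DP(I).
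\end{equation}

Let us suppose that $\sum_{\beta\in\Delta_k}r(\beta)\leq Cm_k$ for all $k\geq1$. With $\theta=\exp(-1/\rho)$ we get
\begin{align*}
\int G(\rho\xi)\,d\mu&=(1-\theta)^n\sum_{\beta}r(\beta)\theta^{|\beta|}
=(1-\theta)^{n+1}\sum_{k\geq1}\theta^k\sum_{\beta\in\Delta_k}r(\beta)\\
&\leq C(1-\theta)^{n+1}\sum_{k\geq1}m_k\theta^k=\frac{C\theta}{1-\theta}.
\end{align*}
Since $\theta/(1-\theta)\sim\rho$ and $C<\DP(I)$, this contradicts (\ref{lower}).
\end{proof}

\section{Adapted coordinates and multiplier ideals}\label{adapted}

We keep the ideal $I$ of the previous section. It contains a power of $\m$, so it comes from a polynomial ideal supported at the origin. Let $E$ be a prime divisor over $0\in\C^n$ that computes $\lct(I)$. Let $v$ be a positive integer multiple of the valuation $\ord_E$ of $\O_n$, and let $A$ be the same multiple of the log discrepancy of $E$. Then $A=v(I)\lct(I)$, where $v(I)=\min\{v(f):f\in I\}$. We put
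$$
\delta_v=A-v(I)\DP(I)=v(I)\,\delta(I),\qquad \mathfrak a_s=\{f\in\O_n:v(f)\geq s\}.
$$

We will use the following consequence of the minimal model program: if a divisor computes a log canonical threshold on a smooth variety, then the graded algebra of its valuation ideals is finitely generated (see \cite{Bl}). Indeed, by \cite[Corollary 1.4.3]{BCHM} there is a $\mathbb Q$-factorial model, projective over $\C^n$, whose only exceptional divisor is $E$, and $-E$ is relatively ample on it. Hence there are nonzero $g_1,\dots,g_\ell\in\m$ such that
\begin{equation}\label{fg}
\mathfrak a_s=\big\langle g_1^{k_1}\cdots g_\ell^{k_\ell}: k_1v(g_1)+\cdots+k_\ell v(g_\ell)\geq s\big\rangle\quad\text{for all $s\geq1$.}
\end{equation}

The images of the ideals $\mathfrak a_s$, $s\geq1$, form a decreasing filtration of $\m/\m^2$, which is zero for large $s$ by (\ref{fg}). We choose a basis compatible with this filtration, and we lift each of its elements to a polynomial $x_i\in\mathfrak a_{w_i}$ with $w_i$ as large as possible. Then $v(x_i)=w_i$ and, for all $f\in\O_n$,
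\begin{equation}\label{adapt}
\partial_if(0)\neq0\quad\Longrightarrow\quad v(f)\leq w_i,
\end{equation}
where $\partial_i=\partial/\partial x_i$. We say that the coordinates $x_1,\dots,x_n$ are {\it adapted} to $v$. We fix them for the rest of the section and we write
$$
w=(w_1,\dots,w_n),\qquad \tau=A-|w|.
$$
The map $(x_1,\dots,x_n)$ is \'etale at the origin. So $v$ restricts to a divisorial valuation over $\Spec\C[x]$, with the same log discrepancy $A$. Note also that $v(f)$ does not change if a nonzero germ $f$ is replaced by a Taylor polynomial of sufficiently high degree.

Let $t$ be a new variable and let $S=\C[x,t,t^{-1}]$. We extend $v$ to a valuation of $S$ by
$$
\tilde v\Big(\sum_jf_jt^j\Big)=\min_j\,\big(v(f_j)+j\big),\qquad f_j\in\C[x].
$$
On $\C[t,t^{-1}]$ this is the order $\ord_t$ at $t=0$.

\begin{defn}
An arc $p=(p_1,\dots,p_n)\in\C[t]^n$ is {\it admissible} if
$$
\ord_t p_i\geq w_i\qquad\text{and}\qquad \ord_t\partial_if(p)\geq v(f)-w_i
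$$
for all $i$ and all nonzero $f\in\C[x]$. The {\it standard coordinates at $p$} are $y_i=t^{-w_i}(x_i-p_i)$. Any system obtained from them by a matrix of $\mathrm{GL}_n(\C)$ is called a system of {\it coordinates at $p$}.
\end{defn}

The zero arc is admissible by (\ref{adapt}). If $y$ is a system of coordinates at an admissible arc, then $S=\C[y,t,t^{-1}]$ and $\tilde v(y_i)\geq0$. The {\it Newton polytope} of a nonzero $h\in S$ is the convex hull of the points $(\beta,a)$ such that $y^\beta t^a$ occurs in $h$.

The degeneration in the following proof is that of de Fernex, Ein and Musta\c{t}\u{a} \cite[Lemma 2.3]{dFEM}.

\begin{lem}\label{vertex}
Let $y$ be a system of coordinates at an admissible arc $p$. Let $h\in S$ be nonzero with $\tilde v(h)\geq0$, and let $(\beta,a)$ be a vertex of its Newton polytope. If $\beta\leq N(\one+\e_i)$ for some index $i$ and some integer $N\geq1$, then $a\geq-N\tau$.
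\end{lem}

\begin{proof}
We first record two facts. Let $g=\sum_jf_jt^j\in S$. In the standard coordinates at $p$, the coefficient of $y_l$ in $g$ is $t^{w_l}\sum_jt^j\partial_lf_j(p)$. Its order is at least $\tilde v(g)$, because $p$ is admissible. This holds for all $l$, so it is preserved by constant linear changes. Hence
\begin{equation}\label{linear}
\text{if $y_it^s$ occurs in $g$, then $\tilde v(g)\leq s$.}
\end{equation}
Next, $\tilde v$ is the monomial valuation attached to the divisors $E\times\C$ and $\{t=0\}$, with integer weights. It is therefore divisorial, with log discrepancy $A+1$ over $\Spec\C[x,t]$. It also has a centre on $\Spec\C[y,t]$. Its log discrepancy there is $A+1-|w|=\tau+1$, since $dy\wedge dt$ is a constant multiple of $t^{-|w|}dx\wedge dt$. Let $\J$ denote multiplier ideals. Then, for a nonzero $h_1\in\C[y,t]$ and a rational number $c>0$,
\begin{equation}\label{discrep}
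g\in\J(h_1^c)\subseteq\C[y,t]\quad\Longrightarrow\quad \tilde v(g)+\tau+1>c\,\tilde v(h_1).
\end{equation}

Let us choose an integer $s\geq0$ such that $h_1=t^{N(s+1)-a}h$ lies in $\C[y,t]$, and let us write $z=(y,t)$. There is $\omega\in\Z^{n+1}$ whose minimum $\kappa$ on the support of $h_1$ is attained only at $(\beta,N(s+1))$. Then
$$
H(z,\lambda)=\lambda^{-\kappa}h_1(\lambda^{\omega_1}z_1,\dots,\lambda^{\omega_{n+1}}z_{n+1})
$$
is a polynomial, and $H(z,0)$ is a nonzero multiple of $y^\beta t^{N(s+1)}$.

Let $0<c<1/N$. The ideal $\J(H(z,0)^c)$ is generated by $y^{\lfloor c\beta\rfloor}t^{\lfloor cN(s+1)\rfloor}$, so it contains $y_it^s$. By the restriction theorem \cite[Theorem 9.5.1]{La}, we have $\J(H(z,0)^c)\subseteq\J(H^c)|_{\lambda=0}$. Hence there is $P\in\J(H^c)$ with $P(z,0)=y_it^s$. For general $\lambda_0\neq0$, the monomial $y_it^s$ occurs in $P(z,\lambda_0)$. Moreover $P(z,\lambda_0)\in\J(H(z,\lambda_0)^c)$, as the family is trivial over $\lambda\neq0$. Rescaling the variables, we find $g\in\J(h_1^c)$ in which $y_it^s$ occurs. By (\ref{linear}) and (\ref{discrep}),
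$$
s+\tau+1>c\,\tilde v(h_1)\geq c\big(N(s+1)-a\big).
$$
The result follows on letting $c$ tend to $1/N$.
\end{proof}

We now apply the lemma to the product of the elements of a basis of jets. Such products are local analogues of the basis type divisors of Fujita and Odaka \cite{FO}. The important feature of the next bound is that it does not depend on the arc.

\begin{prop}\label{key}
Let $y$ be a system of coordinates at an admissible arc $p$, let $d\geq1$ and let
$$
Q=\sum_{|\alpha|\geq d}c_\alpha(t)\,y^\alpha\in S
$$
satisfy $\tilde v(Q)\geq0$. Then $\ord_tc_\alpha\geq-d\,\delta_v$ whenever $|\alpha|=d$.
\end{prop}

\begin{proof}
Let $a=\min\{\ord_tc_\alpha:|\alpha|=d\}$, which we may assume to be finite. After a generic constant linear change of the coordinates $y$, the coefficient of $y_1^d$ has order $a$.

We order $\Z^n_{\geq0}$ by increasing degree and, within each degree, in decreasing lexicographic order. Thus $d\e_1$ is the first exponent of degree $d$. For a nonzero $h\in S$ we put $\ini(h)=(\beta,a')$, where $y^\beta$ is the first monomial with nonzero coefficient in $h$ and $a'$ is the order in $t$ of this coefficient. Then $\ini(h)$ is a vertex of the Newton polytope of $h$, and $\ini(hh')=\ini(h)+\ini(h')$. We have $\ini(Q)=(d\e_1,a)$.

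Let $C<\DP(I)$. We take $k$ and the germs $f_\beta$ as in Proposition \ref{basis}, and we put $m=m_k$ and $V=\sum_\beta v(f_\beta)$. Then $V>v(I)Cm$. We replace the $f_\beta$ by Taylor polynomials in $x$, without changing their values under $v$ or their classes modulo $\m^{k+1}$. Let $F_\beta=t^{-v(f_\beta)}f_\beta$, so that $\tilde v(F_\beta)=0$.

Let $W$ be the square matrix whose entry $(\beta,\alpha)\in\Delta_k\times\Delta_k$ is the coefficient of $y^\alpha$ in $F_\beta$. In the standard coordinates at $p$ this entry is
$$
t^{w\cdot\alpha-v(f_\beta)}\,\frac{\partial^\alpha f_\beta(p)}{\alpha!}.
$$
The polynomial $\det(\partial^\alpha f_\beta(p))$ does not vanish at $t=0$, because $p(0)=0$ and the $f_\beta$ give a basis of $\O_n/\m^{k+1}$. Hence
$$
\ord_t\det W=m|w|-V.
$$
The same holds in our coordinates, since a constant linear change of $y$ multiplies $W$ by an invertible constant matrix.

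The ring $\C[t]$ is a principal ideal domain, so $W$ can be made triangular by invertible row operations over $\C[t]$. These operations preserve the condition $\tilde v\geq0$. We obtain elements $F'_\beta\in S$, $\beta\in\Delta_k$, with
$$
\tilde v(F'_\beta)\geq0,\qquad\ini(F'_\beta)=(\beta,a_\beta),\qquad\sum_\beta a_\beta=m|w|-V.
$$
Let $h=Q^m\prod_\beta(F'_\beta)^d$. Then $\tilde v(h)\geq0$ and
$$
\ini(h)=\big(dm(\one+\e_1),\ ma+d(m|w|-V)\big).
$$
Lemma \ref{vertex}, with $N=dm$, gives $ma+d(m|w|-V)\geq-dm\tau$. Therefore
$$
\frac ad\geq\frac Vm-A>v(I)C-A.
$$
We conclude by letting $C$ tend to $\DP(I)$.
\end{proof}

Since $v(x_i)=w_i$, the valuation $v$ is bounded below by the monomial valuation of weight $w$. The next theorem gives bounds in the opposite direction.

\begin{thm}\label{valuation}
Let $f\in\m$ be nonzero and let $\alpha\in\supp(f)$, where the support is taken in coordinates adapted to $v$. Then
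\begin{enumerate}
\item[(a)] $v(f)\leq w\cdot\alpha+\frac12\tau|\alpha|$;
\item[(b)] $v(f)\leq w\cdot\alpha+\delta_v|\alpha|$, provided that $|\alpha|=\ord_\m(f)$;
\item[(c)] $v(f)\leq w\cdot\alpha+2\delta_v(|\alpha|-1)$.
\end{enumerate}
\end{thm}

\begin{proof}
In (a) and (b) we may assume that $f\in\C[x]$, and we use the standard coordinates $y_i=t^{-w_i}x_i$ at the zero arc. The monomials of $t^{-v(f)}f$ are the $y^\alpha t^{w\cdot\alpha-v(f)}$ with $\alpha\in\supp(f)$. So (b) is a particular case of Proposition \ref{key}.

It suffices to prove (a) when $\alpha$ is a vertex of the convex hull of $\supp(f)$. Then $(2\alpha,\,2w\cdot\alpha-2v(f))$ is a vertex of the Newton polytope of $(t^{-v(f)}f)^2$. If $\alpha_i$ is a largest component of $\alpha$, then $2\alpha\leq|\alpha|(\one+\e_i)$. Hence (a) follows from Lemma \ref{vertex} with $N=|\alpha|$. Taking $f=x_1$ in (a) and (b), we see that $\tau\geq0$ and $\delta_v\geq0$.

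Let us prove (c). Let $g_1,\dots,g_\ell$ be as in (\ref{fg}), and let $\gamma$ be the least nonnegative number such that
\begin{equation}\label{gamma}
v(g)\leq w\cdot\alpha+\gamma(|\alpha|-1)\quad\text{for all $g\in\{g_1,\dots,g_\ell\}$ and $\alpha\in\supp(g)$.}
\end{equation}
The conditions with $|\alpha|=1$ hold by (\ref{adapt}), and only finitely many $\alpha$ satisfy $w\cdot\alpha<v(g)$. So $\gamma$ exists and is rational. Multiplying $v$ by a positive integer multiplies $w$, $\delta_v$ and $\gamma$ by the same integer. Hence we may assume that $\gamma\in\Z$.

Let $u=w+\gamma\one$, and let $v_u(f)=\min\{u\cdot\alpha:\alpha\in\supp(f)\}$ be the associated monomial valuation. Condition (\ref{gamma}) says that $v_u(g)\geq v(g)+\gamma$ for each generator $g$. This inequality passes to nonempty products of generators. Applying (\ref{fg}) with $s=v(f)$, we obtain
\begin{equation}\label{allf}
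v_u(f)\geq v(f)+\gamma\quad\text{for all nonzero $f\in\m$.}
\end{equation}
It remains to show that $\gamma\leq2\delta_v$, and we may assume that $\gamma>0$.

By the minimality of $\gamma$, there are a generator $g$ and an exponent $\alpha\in\supp(g)$ with $|\alpha|\geq2$ and
$$
u\cdot\alpha=v_u(g)=v(g)+\gamma.
$$
We replace $g$ by a Taylor polynomial with the same properties. Let $i$ and $j$ be indices, possibly equal, with $\e_i+\e_j\leq\alpha$. Then
$$
v_u(\partial_i\partial_jg)=u\cdot\alpha-u_i-u_j=v(g)-w_i-w_j-\gamma.
$$
Let us consider the arc $p=(c_1t^{u_1},\dots,c_nt^{u_n})$, with $c\in\C^n$ generic, so that $\ord_t\partial_i\partial_jg(p)=v_u(\partial_i\partial_jg)$.

This arc is admissible. Indeed, if $f\in\C[x]$ is nonzero and $f(0)=0$, then (\ref{allf}) gives
$$
\ord_t\partial_lf(p)\geq v_u(f)-u_l\geq v(f)-w_l
$$
for all $l$. If $f(0)\neq0$, then $v(f)=0$ and the condition is trivial.

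We now define
$$
Q=t^{-v(g)}\Big(g-g(p)-\sum_{l=1}^n\partial_lg(p)\,(x_l-p_l)\Big).
$$
We have $\ord_tg(p)\geq v_u(g)\geq v(g)$, $\ord_t\partial_lg(p)\geq v(g)-w_l$ and $\tilde v(x_l-p_l)\geq w_l$. Hence $\tilde v(Q)\geq0$. In the standard coordinates at $p$, the element $Q$ has no terms of degree less than $2$ in $y$. Its coefficient of $y_iy_j$ is a nonzero constant multiple of $t^{w_i+w_j-v(g)}\partial_i\partial_jg(p)$, which has order $-\gamma$. Proposition \ref{key}, with $d=2$, gives $\gamma\leq2\delta_v$.
\end{proof}

\section{Term ideals and the deficit}\label{final}

By Howald's theorem \cite{Ho}, for a nonzero proper ideal $J$ the number $1/\lct(J^0)$ is the least $\lambda$ such that $\lambda\one\in\Gamma_+(J)$. In particular $\lct(J^0)\leq n$ and, for $u\in\R^n_{>0}$ and $a>0$,
\begin{equation}\label{howald}
u\cdot\alpha\geq a\ \text{ for all $\alpha\in\Gamma_+(J)$}\quad\Longrightarrow\quad a\lct(J^0)\leq|u|.
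\end{equation}
We denote by $I^*$ the ideal generated by the forms of lowest degree of the elements of $I$. If $I$ is generated by homogeneous polynomials, then $I^*=I$.

\begin{thm}\label{main}
Let $I$ be a proper ideal of $\O_n$ of finite colength.
\begin{enumerate}
\item[(a)] There is a coordinate system in which
$$
\lct(I^0)-\lct(I)\leq\frac{2(n-2)}n\,\big(n-\lct(I^0)\big)\big(\lct(I)-\DP(I)\big).
$$
\item[(b)] There is a linear coordinate system in which
$$
\lct\big((I^*)^0\big)-\lct(I)\leq(n-2)\big(\lct(I)-\DP(I)\big).
$$
\end{enumerate}
The constants $2(n-2)/n$ and $n-2$ are optimal for every $n$.
\end{thm}

\begin{proof}
We take $v$ and adapted coordinates as in Section \ref{adapted}. The inequalities of Theorem \ref{valuation} are homogeneous in $v$, so we may rescale $v$ to have $v(I)=1$. Then $A=\lct(I)=|w|+\tau$ and $\delta_v=\delta(I)$, which we abbreviate to $\delta$. Let $L=\lct(I^0)$. By parts (a) and (c) of Theorem \ref{valuation}, every $\alpha\in\Gamma_+(I)$ satisfies
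\begin{equation}\label{twoplanes}
\Big(w+\frac\tau2\one\Big)\cdot\alpha\geq1\qquad\text{and}\qquad(w+2\delta\one)\cdot\alpha\geq1+2\delta.
\end{equation}
By (\ref{howald}) we get $L\leq A-\tau+n\tau/2$ and $(1+2\delta)L\leq A-\tau+2n\delta$, that is,
\begin{align}
2(L-A)&\leq(n-2)\tau,\label{first}\\
L-A+\tau&\leq2(n-L)\delta.\label{second}
\end{align}
Adding (\ref{first}) to $n-2$ times (\ref{second}) gives $n(L-A)\leq2(n-2)(n-L)\delta$. This proves (a).

For (b) we use the linear parts of $x_1,\dots,x_n$ as coordinates and we put $L=\lct((I^*)^0)$. The exponents of the generators of $I^*$ are then the $\alpha\in\supp(f)$ with $f\in I$ and $|\alpha|=\ord_\m(f)$. So (\ref{first}) still holds, and Theorem \ref{valuation}(b) gives $L-A+\tau\leq n\delta$ in place of (\ref{second}). The same combination yields $L-A\leq(n-2)\delta$.

The optimality of the constants is shown in the next example.
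\end{proof}

\begin{ex}\label{quadric}
Let $q=z_1^2+\cdots+z_n^2$ and let $I=\langle q^k\rangle+\m^N$, where $k\geq1$ and $N>2k$. On a generic subspace of dimension $j$, a reduction of $I$ is generated by $q^k$ and the $N$-th powers of $j-1$ generic linear forms. Hence $e_j(I)=2kN^{j-1}$ for $j\geq1$.

On the blow-up of the origin, let $s$ and $y$ be local equations of the exceptional divisor and of the strict transform of $\{q=0\}$. These divisors are smooth and transversal. The ideal $I$ becomes $\langle s^{2k}y^k,s^N\rangle$ and the Jacobian is $s^{n-1}$. So $\lct(I)$ is the minimum of $na+b$ over the $a,b\geq0$ with $k(2a+b)\geq1$ and $Na\geq1$. Therefore
$$
\lct(I)=\frac1k+\frac{n-2}N,\qquad\DP(I)=\frac1{2k}+\frac{n-1}N,\qquad\delta(I)=\frac1{2k}-\frac1N>0.
$$

Let us fix any coordinate system. The Hessian of $q$ at the origin is nondegenerate, so there is a permutation $\sigma$ with $\e_i+\e_{\sigma(i)}\in\supp(q)$ for all $i$. The average of these points is $\frac2n\one$, and thus $\frac{2k}n\one\in\Gamma_+(I)$. Since $I\subseteq\m^{2k}$, we get $\lct(I^0)=n/(2k)$. Hence
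$$
\lct(I^0)-\lct(I)=(n-2)\,\delta(I)
$$
in every coordinate system. So equality holds in Theorem \ref{main}(b) for all $k$ and $N$, and in Theorem \ref{main}(a) for $k=1$ and all $N\geq3$. If $N=2k+1$ and $k\to\infty$, then $\delta(I)/\DP(I)\to0$. Thus, for $n\geq3$, the linear dependence on the deficit cannot be improved even near the equality case.
\end{ex}

If $\delta(I)=0$, then Theorem \ref{main}(a) gives coordinates in which $\lct(I^0)=\DP(I)$, and $I$ is diagonal in them by \cite[Theorem 13]{Bi1}. This recovers \cite[Corollary 1.2]{Ph} and \cite[Corollary A]{Ba2}. For an arbitrary deficit we have the following result.

\begin{cor}\label{gap}
Let $I$ be a proper ideal of $\O_n$ of finite colength. There are a coordinate system and positive rational numbers $c_1,\dots,c_n$ such that $\Gamma_+(I)$ lies in the half-space $\sum_i\alpha_i/c_i\geq1$ and
$$
c_1\cdots c_n\leq e(I^0)\leq e(I)\leq c_1\cdots c_n\,\exp\Big((2n-3)\frac{e(I)}{e_{n-1}(I)}\,\delta(I)\Big).
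$$
If $\delta(I)\leq e_{n-1}(I)/\big((2n-3)e(I)^2\big)$, then $\overline I=I^0$ in these coordinates.
\end{cor}

\begin{proof}
We keep the notation of the proof of Theorem \ref{main}(a). Let $T=\min\{\tau/2,2\delta\}$, $u=w+T\one$ and $c_i=1/u_i$. By (\ref{twoplanes}), $u\cdot\alpha\geq1$ on $\Gamma_+(I)$. Moreover
$$
|u|=A-\tau+nT\leq A+(n-2)T\leq\DP(I)+(2n-3)\delta.
$$
We number the coordinates so that $c_1\leq\cdots\leq c_n$, and we choose an integer $r\geq1$ such that all the $rc_i$ are integers. Then $(I^0)^r\subseteq\overline{\langle x_1^{rc_1},\dots,x_n^{rc_n}\rangle}$, so $e_j(I)\geq e_j(I^0)\geq c_1\cdots c_j$ for all $j$. Using the inequality $s-1\geq\log s$, summation by parts and (\ref{logconvex}), we obtain
\begin{align*}
(2n-3)\delta&\geq\sum_{j=1}^n(u_j-b_j)\geq\sum_{j=1}^nb_j\log\frac{u_j}{b_j}\\
&=\sum_{j=1}^n(b_j-b_{j+1})\log\frac{e_j(I)}{c_1\cdots c_j}\geq b_n\log\frac{e(I)}{c_1\cdots c_n}.
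\end{align*}
This proves the first assertion. Under the additional hypothesis it gives
$$
e(I^0)\geq e(I)\exp(-1/e(I))>e(I)-1.
$$
Both multiplicities are integers, so they are equal. Since $I\subseteq I^0$, Rees' Multiplicity Theorem \cite[Theorem 11.3.1]{HS} shows that $\overline I=\overline{I^0}=I^0$.
\end{proof}

\begin{ex}
The hypothesis in the last part of Corollary \ref{gap} is optimal up to a factor depending only on $n$. Let $P_1,P_2,P_3$ be distinct collinear points of $\mathbb P^{n-1}$ and let $d\geq3$. Let $I$ be generated by $\m^{d+1}$ and the forms of degree $d$ that vanish at these points. On the blow-up of the origin, $I$ becomes the product of the $d$-th power of the exceptional ideal and the maximal ideals of the $P_i$. Hence $I$ is integrally closed, $e_j(I)=d^j$ for $j<n$ and $e(I)=d^n+3$. As $\lct(I)\leq n/d$, we get
$$
\delta(I)\leq\frac3{d(d^n+3)}\leq\frac{4\,e_{n-1}(I)}{e(I)^2}.
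$$
However, $I$ is not monomial in any coordinate system. Indeed, a finite subset of $\mathbb P^{n-1}$ defined by monomials consists of coordinate points, and no three of these are collinear.
\end{ex}

Let now $I$ be any nonzero proper ideal of $\O_n$, of height $l$. Following \cite{Ra} and \cite{Ba1}, we define $\DP(I)=\DP(I|_\Lambda)$, where $\Lambda$ is a generic linear subspace of dimension $l$.

\begin{cor}\label{anyheight}
Let $I$ be a nonzero proper ideal of $\O_n$, and let $L$ be the infimum of $\lct(I^0)$ over all coordinate systems. Then
$$
L-\lct(I)\leq\frac{2(n-2)}n\,(n-L)\big(\lct(I)-\DP(I)\big).
$$
\end{cor}

\begin{proof}
Let $J=I+\m^N$. For large $N$ the ideals $I$ and $J$ have the same restriction to a generic $\Lambda$, so $\DP(J)\geq\DP(I)$. In every coordinate system we have $\lct(J^0)\geq\lct(I^0)\geq L$. Theorem \ref{main}(a), applied to $J$, therefore gives
$$
L-\lct(J)\leq\frac{2(n-2)}n\,(n-L)\big(\lct(J)-\DP(I)\big).
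$$
Since $\lct(I)\leq\lct(J)\leq\lct(I)+n/N$ by \cite[Theorem 2.9]{DK}, it remains to let $N\to\infty$.
\end{proof}

\begin{rem}\label{open}
(i) For $I=\langle f\rangle$ we have $\DP(I)=1/\ord_\m(f)$. In this case Corollary \ref{anyheight} is a quantitative form of Skoda's bound $\lct(f)\geq1/\ord_\m(f)$. It is an equality when $f$ has a nondegenerate critical point at the origin.

(ii) Inequality (\ref{mainineq}) is not invariant under taking powers of $I$. One may also ask for the least $C_n$ such that every proper ideal of finite colength satisfies $\lct(I^0)-\lct(I)\leq C_n\delta(I)$ in some coordinate system. Theorem \ref{main} and Example \ref{quadric} show that $n-2\leq C_n\leq2(n-2)$, and that the corresponding constant for homogeneous ideals is exactly $n-2$. We have not determined $C_n$ for $n\geq3$.
\end{rem}

\end{document}
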